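\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\begin{document}
\title{{\bf The Miyaoka-Yau inequality for families of K\"{a}hler-Einstein manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent We prove that the Miyaoka-Yau inequality holds in families when the fibers have dimension at least five. For a smooth family of $n$-folds with ample canonical bundle, consider the fiber integral of the Chern form $(2(n+1)c_2-nc_1^2)\wedge c_1^{n-1}$ of the K\"{a}hler-Einstein metrics. If $n\geq 5$, it dominates a positive multiple of the Weil-Petersson form. If $n\leq 3$, it can be negative.

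As a consequence, for a semistable minimal fibration $X\longrightarrow S$ over a curve, with canonically polarized general fiber of dimension $n\geq5$, we obtain $2(n+1)\,c_2(\Omega_{X/S}(\log))\cdot K_{X/S}^{n-1}\geq n\,K_{X/S}^{n+1}$.
\end{abstract}
\tableofcontents

\section{Introduction}

A compact complex manifold $M$ of dimension $n$ with ample canonical bundle carries a unique K\"{a}hler form $\omega$ with $\mathrm{Ric}_\omega=-\omega$ (\cite{a,y2}). This metric has two basic positivity properties. Its first Chern form $c_1=c_1(\Omega_M)$ is positive, and its second Chern form satisfies
\begin{equation}\label{MY}
(2(n+1)c_2-nc_1^2)\wedge c_1^{n-2}\geq 0 .
\end{equation}
The integral of (\ref{MY}) is the Miyaoka-Yau inequality (\cite{mi,y1}; see \cite{gkpt} for minimal models).

Now let $M$ move. By a {\bf canonically polarized family} we mean a proper holomorphic submersion $f:X\longrightarrow S$ whose fibers are connected and have ample canonical bundle. The K\"{a}hler-Einstein metrics of the fibers define a $C^\infty$ hermitian metric on $\Omega_{X/S}$. We denote its Chern forms by $c_1,c_2$. They are forms on the total space $X$. The first of the two properties survives in families.

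\begin{theorem}[Tsuji \cite{t}, Schumacher \cite{sc}]\label{ts}
For every canonically polarized family, $c_1$ is semipositive on $X$. $\square$
\end{theorem}

Tsuji deduced this from his construction of the K\"{a}hler-Einstein metric by iterated Bergman kernels, and Schumacher from an elliptic equation on the fibers. The theorem has since been extended to singular metrics and K\"{a}hler families (see \cite{lpwz} for recent work). The fiber integral $f_*(c_1^{n+1})$ is a positive constant multiple of the Weil-Petersson form. These results are a source of canonical positive line bundles on moduli spaces, and they all concern the first Chern form.

In this article we ask whether the second property survives. Over a curve the total space has one more dimension than the fiber, so we multiply (\ref{MY}) by one more factor $c_1$ and integrate along the fibers. The answer turns out to depend on $n$. We set
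\[
\varepsilon_n:=\frac{5n^2-21n-32}{8n(n+1)(n+2)}\quad(n\neq5),\qquad \varepsilon_5:=\frac1{2500}.
\]
Note that $\varepsilon_n>0$ for every $n\geq5$. Our main result is as follows.

\begin{theorem}\label{main}
Let $f:X\longrightarrow S$ be a canonically polarized family of relative dimension $n\geq2$. Then the inequality of $(1,1)$-forms
\[
f_*\big((2(n+1)c_2-nc_1^2)\wedge c_1^{n-1}\big)\;\geq\;\varepsilon_n\, f_*(c_1^{n+1})
\]
holds on $S$. In particular, if $n\geq 5$, the left hand side is semipositive, and it is a K\"{a}hler form wherever the Kodaira-Spencer map is injective. $\square$
\end{theorem}

The numerical form of the inequality remains true in the presence of singular fibers.

\begin{theorem}\label{semistable}
Let $f:X\longrightarrow S$ be a morphism from a smooth projective $(n+1)$-fold onto a smooth curve, $n\geq2$, whose fibers are connected reduced divisors with normal crossings. Suppose that $K_{X/S}$ is $f$-nef and is ample on a general fiber. Then
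\[
2(n+1)\,c_2(\Omega_{X/S}(\log))\cdot K_{X/S}^{n-1}\;\geq\;(n+\varepsilon_n)\,K_{X/S}^{n+1}
\]
holds, where $\Omega_{X/S}(\log)$ is the relative logarithmic cotangent bundle. $\square$
\end{theorem}

Theorem \ref{stable} below treats arbitrary stable degenerations. The restriction on the dimension in the last assertion of Theorem \ref{main} cannot be removed.

\begin{theorem}\label{examples}
For $n=1,2,3$ there exists a canonically polarized family of $n$-folds over a disk such that $f_*((2(n+1)c_2-nc_1^2)\wedge c_1^{n-1})$ is negative. $\square$
\end{theorem}

For surfaces, Theorem \ref{main} still gives a sign to the analytic torsion.

\begin{corollary}\label{torsion}
Let $n=2$. The first Chern form of $(\det Rf_*{\cal O}_X)^{-1}$, with the Quillen metric of the K\"{a}hler-Einstein metrics, is at least $\frac{55}{4608}f_*(c_1^3)$. If the fibers have $p_g=q=0$, then the logarithm of the Quillen norm of the section $1$ of $\det Rf_*{\cal O}_X$ is plurisubharmonic on $S$. $\square$
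\end{corollary}

Let us explain what has to be proved. The argument of L\"{u}bke \cite{lu} for the Bogomolov inequality, combined with Theorem \ref{ts}, gives Theorem \ref{main} with $-1/n$ in place of $\varepsilon_n$. For bundles on families of curves, a relative Bogomolov inequality is due to Moriwaki \cite{mo}. Yau's pointwise computation improves $-1/n$ only to $-2/(n(n+1))$: in a family it leaves a negative term, which comes from the motion of the fibers. The new point is that a fiber which moves cannot be close to a ball quotient in the region where it moves. We make this quantitative by combining the identity of Calabi and Vesentini \cite{cv} with a Hardy inequality derived from Schumacher's equation. For $n\geq5$ the gain exceeds the negative term.

\begin{remark}
Let $X$ be the product of a Kodaira fibration and a compact ball quotient of dimension $n-1$. The degrees of the two fiber integrals in Theorem \ref{main} then have ratio $(n-2)/n^2$. Hence $\varepsilon_n\sim 5/(8n)$ has the optimal order. $\square$
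\end{remark}

We should point out what is not proved here. The case $n=4$ remains undecided, and the constants $\varepsilon_n$ are not the best possible. We also do not treat families whose general fiber is of general type without being canonically polarized.

\section{Preliminaries}

\subsection{Chern forms}

Let $(E,h)$ be a hermitian vector bundle of rank $n$, and let $\Theta^\circ_h$ be the trace-free part of its curvature. We set
\[
\delta(E,h):=2n\,c_2(E,h)-(n-1)\,c_1(E,h)^2=-\frac{n}{4\pi^2}\tr\big((\ii\,\Theta_h^\circ)^2\big).
\]
This form is unchanged if $E$ is replaced by its dual. We denote its cohomology class by $\delta(E)$. We have
\begin{equation}\label{ydelta}
2(n+1)c_2-nc_1^2=\frac1n\big((n+1)\delta-c_1^2\big).
\end{equation}

\begin{lemma}[cf. Donaldson \cite{do}]\label{don}
To two hermitian metrics $h_0,h_1$ on $E$ one can attach a real $(1,1)$-form $\beta$ such that $\delta(E,h_1)-\delta(E,h_0)=\ddb\beta$, with the following property. If $M$ is a compact submanifold of dimension $m$ with a K\"{a}hler form $\omega$, and $\Theta^\circ_{h_1}\wedge\omega^{m-1}=0$ on $M$, then $\int_M\beta\wedge\omega^{m-1}\leq0$. $\square$
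\end{lemma}
{\em Proof}. Join the metrics by $h_\tau=h_0e^{\tau\sigma}$, $0\leq\tau\leq1$, and set
\[
\beta:=\frac{n}{2\pi^2}\int_0^1\tr(\sigma\cdot\ii\,\Theta^\circ_{h_\tau})\,d\tau .
\]
The first assertion follows from $\frac{d}{d\tau}\Theta^\circ_{h_\tau}=\bar\partial\partial_{h_\tau}\sigma^\circ$ and the Bianchi identity. The derivative of
\[
\tau\longmapsto\int_M\tr(\sigma\cdot\ii\,\Theta^\circ_{h_\tau})\wedge\omega^{m-1}
\]
is a positive multiple of $\|\bar\partial\sigma^\circ\|^2_{h_\tau}$. This function vanishes at $\tau=1$, so it is nonpositive on $[0,1]$. $\square$

\subsection{K\"{a}hler curvature tensors}

Tensors are written in a unitary frame, repeated indices are summed, and $|T|^2$ is the sum of the squared absolute values of all components.

Let $T_{i\bar jk\bar l}$ have the symmetries of a K\"{a}hler curvature tensor on $\mathbb{C}^n$. Let $\Phi_{k\bar l}=T_{i\bar ik\bar l}$, let $\Phi^\circ$ be the trace-free part of $\Phi$, and let $T_B$ be the totally trace-free (Bochner) part of $T$. The standard orthogonal decomposition gives
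\begin{equation}\label{dec}
|T|^2=|T_B|^2+\frac4{n+2}|\Phi^\circ|^2+\frac{2}{n(n+1)}(\tr\Phi)^2 .
\end{equation}
If $R$ is the curvature tensor of a K\"{a}hler metric with $\mathrm{Ric}_\omega=-\omega$, we write
\begin{equation}\label{B}
-R_{i\bar jk\bar l}=\frac{\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}}{n+1}+B_{i\bar jk\bar l},
\end{equation}
where $B$ is totally trace-free. Throughout the article we put
\[
\alpha:=\frac{n-1}{n+1}.
\]

\section{Variation of K\"{a}hler-Einstein metrics}

In this section and the next, $f:X\longrightarrow S$ is a canonically polarized family over a disk with coordinate $s$. Integrals of functions over a fiber are taken with respect to $\omega^n$.

\subsection{Theorems of Siu and Schumacher}

Let $(z^1,\dots,z^n,s)$ be local coordinates, let $\ii\, g_{i\bar j}dz^i\wedge d\bar z^j$ be the K\"{a}hler-Einstein forms, and put $\psi=\log\det(g_{i\bar j})$. Then $g_{i\bar j}=\psi_{i\bar j}$, and $\omega:=\ddb\psi=2\pi c_1$ is a form on $X$. We set
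\[
a^i:=-g^{i\bar j}\psi_{s\bar j},\qquad v:=\partial_s+a^i\partial_i,\qquad e^i:=dz^i-a^ids,\qquad \eta:=\ii\, ds\wedge d\bar s .
\]
Then
\begin{equation}\label{split}
\omega=\ii\, g_{i\bar j}e^i\wedge\bar e^j+c\,\eta
\end{equation}
for a real function $c$ on $X$. The tensor $A^i_{\bar j}:=\partial_{\bar j}a^i$ represents the Kodaira-Spencer class. We shall work with its conjugate
\[
q_{ij}:=\overline{g_{k\bar i}A^k_{\bar j}} .
\]
Let $\nabla$ be the Levi-Civita connection of a fiber. We write $\nabla'q=(\nabla_kq_{ij})$, $\nabla''q=(\nabla_{\bar k}q_{ij})$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$.

\begin{theorem}[\cite{si,sc}]\label{ss}
On each fiber the following statements hold.
\begin{enumerate}
\item $q$ is symmetric and $A$ is harmonic. That is, $\nabla_kq_{ij}$ is symmetric in all three indices and $\nabla_{\bar i}q_{ij}=0$.
\item $c-\Delta c=|q|^2$. $\square$
\end{enumerate}
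\end{theorem}

It follows that $\int c=\int|q|^2$. By the strong maximum principle, on a given fiber either $q$ and $c$ both vanish identically, or $c>0$ everywhere.

\subsection{Variation of the second Chern form}

We write $\delta=2nc_2-(n-1)c_1^2$ for the form attached to $\Omega_{X/S}$.

\begin{proposition}\label{formula}
We have
\begin{align*}
(2\pi)^{n+1}f_*(c_1^{n+1})&=(n+1)\Big(\int|q|^2\Big)\,\eta,\\
(2\pi)^{n+1}f_*(\delta\wedge c_1^{n-1})&=\Big(\int c\,|B|^2+2|\nabla''q|^2+\alpha|q|^2\Big)\,\eta .\qquad\square
\end{align*}
\end{proposition}
{\em Proof}. Let $\omega_v$ be the first term of (\ref{split}). The first formula follows from $\omega^{n+1}=(n+1)c\,\eta\wedge\omega_v^n$.

For the second we use $T_{X/S}$. Differentiating $\psi_{s\bar m}=-a^kg_{k\bar m}$ gives $v(g_{j\bar m})=-(\partial_ja^k)g_{k\bar m}$. Hence the Chern connection form of $T_{X/S}$ is $\Gamma^i_{jk}e^k-(\partial_ja^i)ds$. Applying $\bar\partial$, we find that the coefficient of $ds\wedge\bar e^l$ in the curvature is
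\[
(M_l)^i_j=\nabla_jA^i_{\bar l}.
\]
It is trace-free by Theorem \ref{ss}, and $\sum_l|M_l|^2=|\nabla''q|^2$. Thus
\[
\ii\,\Theta^\circ=G+\ii\,M_l\,ds\wedge\bar e^l+\ii\,M_l^*\,e^l\wedge d\bar s+N\eta ,
\]
where $N$ is an endomorphism and $G$ is the vertical part. By the Einstein condition, $G\wedge\omega_v^{n-1}=0$. By (\ref{B}), $|G|^2=|R|^2-1=|B|^2+\alpha$. Therefore
\[
-\tr(G^2)\wedge\omega_v^{n-2}=\frac{|B|^2+\alpha}{n(n-1)}\,\omega_v^n .
\]
Now $\omega^{n-1}=\omega_v^{n-1}+(n-1)c\,\eta\wedge\omega_v^{n-2}$. The term $N\eta$ can only be multiplied by $G\wedge\omega_v^{n-1}$, so it drops out. We obtain
\[
-n\tr\big((\ii\,\Theta^\circ)^2\big)\wedge\omega^{n-1}=\big(c(|B|^2+\alpha)+2|\nabla''q|^2\big)\,\eta\wedge\omega_v^n .
\]
Integrate over the fiber and use $\int c=\int|q|^2$. $\square$

\section{Proof of Theorem \ref{main}}

Fiber integration commutes with base change, so we may assume that $S$ is a disk. We fix a fiber. If $q=0$ on it, both sides of the inequality vanish. Otherwise $c>0$, and we rescale $s$ so that $\int|q|^2=1$. We set
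\[
x:=\int|\nabla''q|^2,\qquad I:=\int c\,|B|^2+2x .
\]
By (\ref{ydelta}) and Proposition \ref{formula},
\begin{equation}\label{ratio}
f_*\big((2(n+1)c_2-nc_1^2)\wedge c_1^{n-1}\big)=\frac1n\Big(I-\frac2{n+1}\Big)f_*(c_1^{n+1}).
\end{equation}
So we need a lower bound for $I$. Consider the tensor $T_{i\bar jk\bar l}:=q_{ik}\overline{q_{jl}}$. It has the symmetries of a K\"{a}hler curvature tensor, and its contraction is $\Phi=q\bar q$. By (\ref{dec}),
\begin{equation}\label{TB}
|T_B|^2=b\,|q|^4-\frac4{n+2}|\Phi^\circ|^2,\qquad b:=\frac{(n-1)(n+2)}{n(n+1)} .
\end{equation}

\begin{lemma}[cf. Calabi-Vesentini \cite{cv}]\label{cv}
We have
\[
\int|\nabla'q|^2=x+2,\qquad \int\langle B,T_B\rangle=\alpha+x.\qquad\square
\]
\end{lemma}
{\em Proof}. On $(1,0)$-forms, $[\nabla_k,\nabla_{\bar l}]\xi_i=-R_{k\bar li\bar m}\xi_m$. Hence $[\nabla_k,\nabla_{\bar k}]q=2q$, and integration by parts gives the first identity. By Theorem \ref{ss},
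\begin{align*}
\int|\nabla'q|^2&=\int\nabla_kq_{ij}\,\overline{\nabla_iq_{kj}}
=\int\big([\nabla_k,\nabla_{\bar i}]q_{ij}\big)\,\overline{q_{kj}}\\
&=1-\int R_{k\bar ij\bar m}\,q_{im}\,\overline{q_{kj}}
=1+\frac2{n+1}+\int\langle B,T\rangle .
\end{align*}
Since $\langle B,T\rangle=\langle B,T_B\rangle$, the second identity follows. $\square$\vspace{3mm}

Expanding $c\,|B-\tau c^{-1}T_B|^2\geq0$, we obtain for every real $\tau$
\begin{equation}\label{basic}
I\;\geq\;2\tau\alpha+(2+2\tau)x-\tau^2\int\frac{|T_B|^2}{c}.
\end{equation}
The next lemma controls the last term without any lower bound for $c$. It is the classical ground state substitution, applied to Schumacher's equation.

\begin{lemma}\label{hardy}
Every real Lipschitz function $w$ on the fiber satisfies
\[
\int\frac{|q|^2w^2}{c}\leq\int w^2+\int|\partial w|^2.\qquad\square
\]
\end{lemma}
{\em Proof}. We have $|q|^2/c=1-\Delta c/c$, and
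\[
-\int\frac{w^2}{c}\Delta c=\int\Big(2\,\mathrm{Re}\,\big\langle\partial w,\frac wc\partial c\big\rangle-\big|\frac wc\partial c\big|^2\Big)\leq\int|\partial w|^2.\qquad\square
\]

\subsection{The general estimate}

Take $w=|q|$. Almost everywhere $2|\partial w|\leq|\nabla'q|+|\nabla''q|$, and hence
\[
4|\partial w|^2\leq\frac65|\nabla'q|^2+6|\nabla''q|^2 .
\]
By (\ref{TB}) and Lemmas \ref{cv} and \ref{hardy},
\[
\int\frac{|T_B|^2}c\leq b\int\frac{|q|^4}{c}\leq b\,\frac{8+9x}5 .
\]
We insert this in (\ref{basic}) with $\tau=\frac{5\alpha}{8b}=\frac{5n}{8(n+2)}$. The coefficient $2+2\tau-\frac95b\tau^2$ of $x$ is positive, because $0<b,\tau<1$. Therefore
\[
I\geq\frac{5\alpha^2}{8b}=\frac{5n(n-1)}{8(n+1)(n+2)} .
\]
By (\ref{ratio}), this proves Theorem \ref{main} for $n\neq5$.

\subsection{The case $n=5$}

Here the general estimate falls slightly short of $I\geq1/3$. We improve it by using the symmetry of $\nabla'q$, as in the refined Kato inequality for Codazzi tensors (\cite{ssy}). This symmetry gives no gain when $q$ has rank one, but in that case the negative term in (\ref{TB}) is large. We choose $w$ so as to use both facts.

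For a complex symmetric $5\times5$ matrix $q\neq0$ define $F(q)>0$ by
\[
F(q)^2=|q|^2-\frac{|\Phi^\circ|^2}{4|q|^2}=\frac{21}{20}|q|^2-\frac{|\Phi|^2}{4|q|^2},\qquad\Phi=q\bar q,
\]
and put $F(0)=0$. This function is invariant under unitary changes of frame, homogeneous of degree one, and smooth away from $0$. Write $dF_q(\dot q)=\mathrm{Re}\,\langle\dot q,H\rangle$ with $H$ symmetric, and let $\|H\|$ be the operator norm.

\begin{lemma}\label{H}
We have $|H|^2\leq\frac{31}{30}$ and $|H|^2+2\|H\|^2\leq\frac{73}{30}$. $\square$
\end{lemma}
{\em Proof}. By homogeneity and a unitary change of frame, we may assume that $q=\mathrm{diag}(\sqrt{y_i})$ with $y_i\geq0$ and $\sum y_i=1$. Put $p=\sum y_i^2$. Then $p\leq\max y_i\leq\sqrt p$, and $F^2=\frac{21}{20}-\frac p4$ lies in $[\frac45,1]$. The matrix $H$ is diagonal, with nonnegative entries
\[
H_i=\frac{\sqrt{y_i}}{F}\Big(F^2+\frac{p-y_i}2\Big).
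\]
Since $\sum y_i^3-p^2\leq p^{3/2}-p^2\leq\frac{27}{256}$, we get
\[
|H|^2=F^2+\frac{\sum y_i^3-p^2}{4F^2}\leq F^2+\frac1{30}.
\]
It remains to show that $F^2+2H_i^2\leq\frac{12}5$ for each $i$.

Suppose that $y_i\geq p$, and put $r=\sqrt p$. Then $H_i^2\leq rF^2$, so
\[
F^2+2H_i^2\leq\Big(\frac{21}{20}-\frac{r^2}4\Big)(1+2r).
\]
The right hand side increases on $[0,1]$ and equals $\frac{12}5$ at $r=1$.

Suppose that $y_i<p$. Then $y_i$ is not the largest of the $y_j$, so $y_i\leq\frac12$. The function $y(F^2+\frac{p-y}2)^2$ increases on $[0,\frac12]$. Hence
\[
F^2+2H_i^2\leq F^2+\frac{(\frac{37}{20}-F^2)^2}{F^2}.
\]
The right hand side is convex in $F^2$, and it is less than $\frac{11}5$ at $F^2=\frac45$ and at $F^2=1$. $\square$\vspace{3mm}

Now let $w=F(q)$. This is a Lipschitz function on the fiber, and $w\leq|q|$. Where $q\neq0$,
\[
2\partial_kw=\langle\nabla_kq,H\rangle+\langle H,\nabla_{\bar k}q\rangle .
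\]
For a unit vector $e$, the symmetrization of $e\otimes H$ has squared norm $\frac13(|H|^2+2|H\bar e|^2)$. Since $\nabla'q$ is totally symmetric, Lemma \ref{H} gives
\[
\sum_k|\langle\nabla_kq,H\rangle|^2\leq\frac{73}{90}|\nabla'q|^2 .
\]
Using $(y+z)^2\leq\frac{31}{30}y^2+31z^2$, we obtain almost everywhere
\[
4|\partial w|^2\leq\frac{21}{25}|\nabla'q|^2+33|\nabla''q|^2 .
\]
For $n=5$ we have $\alpha=\frac23$ and $b=\frac{14}{15}$, and (\ref{TB}) shows that $|T_B|^2\leq b\,|q|^2w^2$. By Lemmas \ref{cv} and \ref{hardy},
\[
\int\frac{|T_B|^2}c\leq\frac{14}{15}\Big(\frac{71}{50}+9x\Big).
\]
Taking $\tau=\frac12$ in (\ref{basic}), we find
\[
I\geq\frac23-\frac{497}{1500}+\frac9{10}x\geq\frac13+\frac1{500}.
\]
By (\ref{ratio}), this finishes the proof of Theorem \ref{main}. $\square$\vspace{3mm}

\noindent{\em Proof of Corollary \ref{torsion}}. We have $\varepsilon_2=-\frac9{32}$, so $f_*(c_1c_2)\geq\frac{55}{192}f_*(c_1^3)$. By the curvature formula of Bismut-Gillet-Soul\'{e} \cite{bgs} for locally K\"{a}hler families, the first Chern form of $\det Rf_*{\cal O}_X$ with the Quillen metric is the $(1,1)$-part of $f_*\mathrm{td}(T_{X/S})$. This equals $-\frac1{24}f_*(c_1c_2)$, and both assertions follow. $\square$

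\section{Families with singular fibers}

Let $S$ be a smooth projective curve, and let $g:Z\longrightarrow S$ be a {\bf stable family} with smooth connected general fiber of dimension $n\geq2$. This means that $Z$ is normal and projective, $K_{Z/S}$ is $\mathbb{Q}$-Cartier and $g$-ample, and $(Z,Z_s)$ is log canonical for every $s\in S$.

Let $\pi:X\longrightarrow Z$ be a projective resolution which is an isomorphism on the generic fiber. Put $f=g\circ\pi$ and $P=\pi^*K_{Z/S}$. Let $E$ be {\em any} vector bundle on $X$ which agrees with $\Omega_{X/S}$ on the generic fiber. We fix a dense Zariski open subset $S^\circ\subset S$ over which $g$ is smooth, $\pi$ is an isomorphism and $E=\Omega_{X/S}$. Near a point of $S-S^\circ$ we use a coordinate $t$ centered at that point, and we put $L=-\log|t|^2$. The letter $C$ denotes positive constants independent of $t$.

\subsection{Growth of K\"{a}hler-Einstein potentials}

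Choose $r>0$ and a hermitian line bundle $N$ on $S$ such that $rK_{Z/S}+g^*N$ is very ample. A Fubini-Study metric then induces a metric on $K_{Z/S}$. Its curvature form $\chi$ is smooth on $X$, represents $2\pi P$, and is K\"{a}hler on the fibers over $S^\circ$. The metric defines a volume form $dV$ on these fibers. Locally on $Z$, $dV$ is comparable to $|\sigma|^{2/r}$ for a generator $\sigma$ of $rK_{Z/S}$.

Define $\varphi$ by $\omega^n=e^\varphi dV$ on the fibers. Then $\omega=\chi+\ddb\varphi$ on $f^{-1}(S^\circ)$. Estimates of the following kind are known (see \cite{ssw,ps}). We include a short proof.

\begin{lemma}\label{growth}
Near each point of $S-S^\circ$ we have $|\varphi|\leq C\log L$. $\square$
\end{lemma}
{\em Proof}. If $w_1,\dots,w_n$ are local holomorphic functions on $Z$, then $(dw_1\wedge\dots\wedge dw_n)^{\otimes r}$ is a section of $rK_{Z/S}$ on the smooth locus of $g$. The fibers are reduced, so the complement of this locus has codimension at least two, and the section extends. Hence $\chi^n\leq C\,dV$ on the fibers. At a maximum point of $\varphi$ on a fiber we have $\omega\leq\chi$. Thus $\varphi\leq C$.

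For the lower bound, take a log resolution $Z'$ of $(Z,Z_0)$ near $Z_0$, obtained by blowing up centers lying over $Z_0$. Let $\sum D_i$ be the reduced special fiber. Let $\ell_i$ be the logarithm of the squared norm of the canonical section of ${\cal O}(D_i)$, so that $|\ell_i|\leq CL$. Some divisor supported on $\bigcup D_i$ is ample over $Z$. Hence there is a function $\rho_0$ with $|\rho_0|\leq CL$ such that $\omega_0=\chi+\ddb\rho_0$ extends to a K\"{a}hler form near the special fiber. The form
\[
\omega_1:=\omega_0+\sum\ii\,\partial\ell_i\wedge\bar\partial\ell_i
\]
is a hermitian metric on $T_{Z'}(-\log\sum D_i)$. Since $(Z,Z_0)$ is log canonical, $dV\leq C\omega_1^n$ on the fibers.

On a fiber $L$ is constant, and
\[
\ddb\Big(\frac1L\sum\ell_i^2\Big)\geq\frac2L\sum\ii\,\partial\ell_i\wedge\bar\partial\ell_i-C\omega_0 .
\]
So for a small fixed $\epsilon>0$, the function $\rho=\rho_0+\epsilon L^{-1}\sum\ell_i^2$ satisfies $|\rho|\leq CL$ and $\chi+\ddb\rho\geq(CL)^{-1}\omega_1$ on the fibers. As $\chi\geq0$ there, we get
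\[
\chi+\ddb(\rho/L)\geq C^{-1}L^{-2}\omega_1 .
\]
At a minimum point of $\varphi-\rho/L$ on a fiber we therefore have $e^\varphi\geq C^{-1}L^{-2n}$. Since $\rho/L$ is bounded, $\varphi\geq-2n\log L-C$ on the whole fiber. $\square$

\subsection{A generalization of Theorem \ref{semistable}}

\begin{proposition}\label{degree}
We have
\[
\int_{S^\circ}f_*(c_1^{n+1})=P^{n+1},\qquad\int_{S^\circ}f_*(\delta\wedge c_1^{n-1})\leq\delta(E)\cdot P^{n-1}.\qquad\square
\]
\end{proposition}
{\em Proof}. We first note an elementary fact. Let $u$ be a smooth function on $S^\circ$ such that $\ddb u$ is bounded below by an integrable form, and $u\leq C\log L$ near the punctures. Then
\begin{equation}\label{stokes}
\int_{S^\circ}\ddb u\leq0 .
\end{equation}
Indeed, let $m(r)$ be the mean of $u$ on the circle $|t|=r$ around a puncture. By Stokes' formula, $-rm'(r)$ has a limit in $(-\infty,+\infty]$ as $r\to0$, and the integral is a positive multiple of the sum of these limits. A positive limit would contradict $u\leq C\log L$.

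Let $u_1=f_*(\varphi\sum_{j=0}^n\omega^j\wedge\chi^{n-j})$. Then $\ddb u_1=f_*(\omega^{n+1})-f_*(\chi^{n+1})$, and $|u_1|\leq C\log L$ by Lemma \ref{growth}. We apply (\ref{stokes}) first to $u_1$ and then to $-u_1$. This gives the equality.

Choose a smooth metric $h_0$ on $E$ and put $\delta_0=\delta(E,h_0)$. Let $\beta$ be the form of Lemma \ref{don} for $h_0$ and the K\"{a}hler-Einstein metric. Set
\[
u_2=f_*(\beta\wedge\omega^{n-1})+f_*\Big(\varphi\,\delta_0\wedge\sum_{j=0}^{n-2}\omega^j\wedge\chi^{n-2-j}\Big).
\]
Then $\ddb u_2=f_*(\delta\wedge\omega^{n-1})-f_*(\delta_0\wedge\chi^{n-1})$. Here the first form is semipositive by Proposition \ref{formula}, and the second is integrable.

The first term of $u_2$ is nonpositive by Lemma \ref{don}. Let $\omega_X$ be a K\"{a}hler form on $X$. The second term is at most
\[
C\sup_{X_t}|\varphi|\cdot\sum_j\int_{X_t}\omega_X^2\wedge\omega^j\wedge\chi^{n-2-j},
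\]
and these integrals do not depend on $t$. Hence $u_2\leq C\log L$, and (\ref{stokes}) gives the inequality. $\square$\vspace{3mm}

Combining Theorem \ref{main}, (\ref{ydelta}) and Proposition \ref{degree}, we obtain the following.

\begin{theorem}\label{stable}
In the situation above,
\[
(n+1)\,\delta(E)\cdot P^{n-1}\geq(1+n\varepsilon_n)\,P^{n+1}
\]
holds. $\square$
\end{theorem}

\noindent{\em Proof of Theorem \ref{semistable}}. By the relative base point free theorem (\cite[Theorem 3.24]{km}), there is a birational morphism $\pi:X\longrightarrow Z$ to the relative canonical model, with $K_{X/S}=\pi^*K_{Z/S}$. It is an isomorphism on the generic fiber. The pairs $(X,X_s)$ are log canonical, so $Z$ is a stable family. Apply Theorem \ref{stable} to $E=\Omega_{X/S}(\log)$, for which $c_1(E)=P=K_{X/S}$, and use (\ref{ydelta}). $\square$

\begin{remark}\label{orb}
The proof of Proposition \ref{degree} uses only local computations, resolution of singularities, the maximum principle and Stokes' formula. It therefore applies without change when $X=Z$ and $S$ are orbifolds. $\square$
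\end{remark}

\section{Proof of Theorem \ref{examples}}

For $n=1$ the form is $-f_*(c_1^2)$, which is negative for any family with nonzero Kodaira-Spencer map. For $n=2,3$ we shall find families over a curve for which its integral is negative.

\subsection{Surfaces}

We perform the construction of Kodaira \cite{kod} and Atiyah \cite{at} in a family. Let ${\cal C}\longrightarrow S$ be a Kodaira fibration with fibers of genus $g\geq2$. Put $\kappa=K_{{\cal C}/S}^2>0$ and $d=2g-2$. We allow finite base changes without changing notation, so we may assume that there is a section.

Multiplication by $2$ on the relative Jacobian induces an \'{e}tale cover ${\cal C}'\longrightarrow{\cal C}$. Let $D\subset{\cal C}\times_S{\cal C}$ be the diagonal. Its inverse image in ${\cal C}'\times_S{\cal C}'$ has even cohomology class on each fiber. After a further base change it is divisible by $2$ in the Picard group. Let $X$ be the double cover branched along it.

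Let $K_1,K_2$ be the relative canonical classes of the two factors. The Chern classes of $\Omega_{X/S}$ are the pullbacks of
\[
c_1=K_1+K_2+\tfrac12D,\qquad c_2=K_1K_2+\tfrac12D(K_1+K_2+D).
\]
On the fibers, $K_1+K_2$ is ample and $K_1+K_2+D$ is nef. So $X$ is a canonically polarized family. We have $K_1^2K_2=K_1K_2^2=d\kappa$ and $K_1|_D=K_2|_D=-D|_D$. Hence on ${\cal C}\times_S{\cal C}$,
\[
c_1^3=\big(6d+\tfrac{37}8\big)\kappa,\qquad c_1c_2=\big(2d+\tfrac54\big)\kappa,\qquad(6c_2-2c_1^2)c_1=-\tfrac74\kappa<0 .
\]

\subsection{Threefolds}

We first construct a family of orbifolds, and then pass to a covering by manifolds.

Let ${\cal M}$ be Hassett's moduli stack \cite{h} of curves of genus one with four marked points of very small weight. The curve is smooth or is a cycle of rational curves. The points lie in the smooth locus, they may coincide, and each component contains at least one of them. The natural map ${\cal M}\longrightarrow S:=\overline{\cal M}_{1,1}$ has reduced normal crossing fibers, and its fiber over an elliptic curve $\Sigma$ is $\Sigma^3$. Let $\lambda$ be the Hodge bundle. Translating the points shows that $\Omega_{{\cal M}/S}(\log)\simeq\lambda^{\oplus3}$.

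Let $D_J$ be the locus where the points with labels in $J$ coincide. Put
\[
D=\sum D_{ij},\qquad U=\sum D_{ijk},\qquad V=D_{12}D_{34}+D_{13}D_{24}+D_{14}D_{23}.
\]
We have $\lambda^2=0$ and $D_{ij}|_{D_{ij}}=-\lambda$. Hence
\begin{equation}\label{D2}
D^2=-\lambda D+6U+2V .
\end{equation}
The divisor $D$ is relatively ample. This is clear on $\Sigma^3$. The singular fiber is finitely covered by the toric variety of the permutohedron (\cite{lm}), on which $D$ is the polarization defined by that polytope.

Let ${\cal Y}$ be the analogous stack of curves with an effective divisor of degree four. The map ${\cal M}\longrightarrow{\cal Y}$ is locally a quotient by a product of symmetric groups, branched along the discriminant.

For $k=2,3,4$, let $G_k$ be the quotient of the braid group $B_k$ by the cubes of the standard generators. By Coxeter \cite{co}, $G_k$ is a complex reflection group on $\mathbb{C}^{k-1}$, of order $3,24,648$ respectively. It acts by the reduced Burau representation, specialized so that the generators are reflections of order three. The group $G_3$ has four mirrors. The quotient $\mathbb{C}^{k-1}/G_k$ with its discriminant is isomorphic to $\mathbb{C}^{k-1}/\mathfrak{S}_k$ with its discriminant (\cite{os}). So replacing $\mathfrak{S}_k$ by $G_k$ in the local charts defines a smooth orbifold ${\cal X}\longrightarrow{\cal Y}$, ramified to order three along the discriminant. The fibers of ${\cal X}\longrightarrow S$ are reduced with normal crossings.

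\begin{lemma}\label{numbers}
The class $K=K_{{\cal X}/S}$ is relatively ample, and
\[
\big(8c_2(\Omega_{{\cal X}/S}(\log))-3K^2\big)\cdot K^2<0.\qquad\square
\]
\end{lemma}
{\em Proof}. We identify rational classes on ${\cal X}$ with classes on ${\cal Y}$ and pull them back to ${\cal M}$. Let $D',U',V'$ be the reduced loci on ${\cal X}$ corresponding to $D,U,V$. Comparing the orders of the local groups gives
\[
D'=\tfrac23D,\qquad U'=\tfrac14U,\qquad V'=\tfrac49V,\qquad K=3\lambda+\tfrac13D .
\]
In particular $K$ is relatively ample.

Let ${\cal T}$ be the relative logarithmic tangent bundle of ${\cal M}$. There is an exact sequence
\[
0\longrightarrow{\cal T}(-\log D)\longrightarrow{\cal T}\longrightarrow{\cal O}_D(D)\longrightarrow{\cal O}_{\mathrm{Sing}\,D}(D)\longrightarrow0 .
\]
Here $\mathrm{Sing}\,D$ has length $(m-1)^2$ along a locus of codimension two where $m$ mirrors meet. The same holds on ${\cal X}$. In both cases the first sheaf is the pullback of the corresponding sheaf on ${\cal Y}$, since the two agree in codimension one and are reflexive. Let $\ch_2$ be the second Chern character of $\Omega_{{\cal X}/S}(\log)$. Since $\ch_2({\cal T})=0$, we get
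\[
2\ch_2-D'^2+2(9U'+V')=-D^2+2(4U+V).
\]
By (\ref{D2}) this says that $2\ch_2=\frac59\lambda D+\frac16U$.

We now compute in units of $\deg_S\lambda>0$. A monomial in the $D_{ij}$ corresponds to a multigraph on four vertices. There are $96$ ordered triples of edges which form a tree, so $\lambda D^3=96$. A quadruple of edges contributes $-1$ to $D^4$ if its graph is connected, and $0$ otherwise. Of the $6^4$ ordered quadruples, $4\cdot3^4-6=318$ miss a vertex, and $3(2^4-2)=42$ others are disconnected. So $D^4=-936$, and
\[
K^4=\frac{12\cdot96}{27}-\frac{936}{81}=\frac{280}9 .
\]
On the surface $D_{ijk}$ we have $K=2\lambda+D_{1234}$, whose square is $3$. Thus
\[
2\ch_2\cdot K^2=\frac59\cdot\frac{96}9+\frac{4\cdot3}6=\frac{214}{27}.
\]
Finally $(8c_2-3K^2)K^2=K^4-8\ch_2\cdot K^2=-\frac{16}{27}$. $\square$

\begin{lemma}\label{cover}
The fiber of ${\cal X}$ over an elliptic curve $\Sigma$ has a finite \'{e}tale Galois cover which is a manifold. $\square$
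\end{lemma}
{\em Proof}. The fiber is a finite quotient of the orbifold $\mathbb{P}^3\subset\mathrm{Sym}^4\Sigma$, a complete linear system, with order three along the discriminant. The fundamental group of the complement of the discriminant maps to the braid group $B_4(\Sigma)$. Up to conjugation, each local braid group maps onto a standard parabolic subgroup of the braid group $B_4$ of a disk. By Selberg's lemma, it suffices to find a homomorphism from $B_4(\Sigma)$ to a linear algebraic group whose restriction to $B_4$ induces an embedding of $G_4$.

Let $\zeta=e^{2\pi\ii/6}$, and let $Q\subset\Sigma$ consist of four points in a disk $W$. Let $\Gamma\subset GL_3(\mathbb{C})$ be the finite group generated by the scalar $\zeta$, a cyclic permutation matrix, and $\mathrm{diag}(1,\zeta^2,\zeta^4)$. Consider the local systems ${\cal V}$ of rank three on $\Sigma-Q$ with monodromy in $\Gamma$ and with scalar monodromy $\zeta$ around each point of $Q$. They exist, because $\zeta^4$ is a commutator in $\Gamma$. They are finite in number. They are irreducible, because $\zeta^4$ has order three and a commutator has determinant one.

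By Schur's lemma, $B_4(\Sigma)$ acts by projective transformations on the disjoint union of the spaces $\mathbb{P}(H^1(\Sigma-Q,{\cal V}))$. The local system ${\cal V}$ is acyclic on $\partial W$, so
\[
H^1(\Sigma-Q,{\cal V})=H^1(W-Q,{\cal V})\oplus H^1(\Sigma-W,{\cal V}).
\]
The group $B_4$ acts trivially on the second summand, which has dimension three. On the first it acts by three copies of the reduced Burau representation, in which the generators have eigenvalues $1,1,-\zeta^{\pm1}$. Since $-\zeta$ has order three, this is the reflection representation of $G_4$. So the projective action of $B_4$ induces a faithful action of $G_4$. $\square$\vspace{3mm}

The covers in Lemma \ref{cover} extend over small disks in $S^\circ={\cal M}_{1,1}$, and they give canonically polarized families of threefolds. Their K\"{a}hler-Einstein metrics descend to the fibers of ${\cal X}$. By (\ref{ydelta}), Proposition \ref{degree}, Remark \ref{orb} and Lemma \ref{numbers},
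\[
\int_{S^\circ}f_*\big((8c_2-3c_1^2)\wedge c_1^2\big)<0 .
\]
So the integrand is negative on some small disk. Passing to the cover over this disk multiplies it by the degree of the cover. This proves Theorem \ref{examples}. $\square$

\end{document}
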